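\documentclass[twoside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\title{A short proof of Cartwright's theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Logunov, Malinnikova and Mozolyako proved that a harmonic function in the unit ball of $\mathbb{R}^{n+1}$ which vanishes at the origin and is majorized by a regular, fast growing radial weight is also bounded below by a negative multiple of that weight. We prove their theorem in half a page, by applying Harnack's inequality once, in a suitably placed ball. A second short argument gives Rippon's estimate for slowly growing weights and the logarithmic estimate for the critical weight.
\end{abstract}
\maketitle

\section{Introduction}

In 1933 M.~Cartwright \cite{Car} showed that for harmonic functions in the unit disk with $u(0)=0$, the bound $u(z)\le(1-|z|)^{-p}$, $p>1$, forces the bound $u(z)\ge-C(p)(1-|z|)^{-p}$. Other weights and more precise constants were later treated by Cartwright, Linden, Nikolskii and Borichev, using complex analysis; see \cite{Bor} and the references in \cite{LMM}. In higher dimensions, slowly growing majorants were studied by Rippon \cite{R} and by Korenblum, Rippon and Samotij \cite{KRS}. Cartwright's theorem itself was carried over to all dimensions by Logunov, Malinnikova and Mozolyako \cite{LMM}. The purpose of this note is to give an elementary proof of their result.

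Let $n\ge1$, and let $w$ be a strictly decreasing $C^2$ function on $(0,1]$ with $w(0+)=\infty$ and $w(1)=1$. The conditions imposed in \cite{LMM} are that $w(y)/w'(y)\to0$ as $y\to0$ and that, for some $\delta>0$,
\begin{equation}\label{e:reg}
\left(\frac{w(y)}{w'(y)}\right)'\ge-\frac{1-\delta}{n},\qquad 0<y<1.
\end{equation}
We shall need only the second of them.

\begin{theorem}[{\cite[Theorem 1]{LMM}}]\label{t:main}
Let $w$ be as above and satisfy \eqref{e:reg}. If $U$ is harmonic in the unit ball $B\subset\mathbb{R}^{n+1}$ and
\begin{equation}\label{e:up}
U(0)=0,\qquad U(z)\le w(1-|z|),\quad z\in B,
\end{equation}
then
\[
|U(z)|\le C\,w(1-|z|),\qquad z\in B,
\]
with a constant $C$ depending only on $n$ and $\delta$.
\end{theorem}

The proof in \cite{LMM}, the only earlier one we know for $n\ge2$, goes through averages of $U$ over spherical caps. To bound these it uses axial symmetrization, estimates of an averaged Poisson kernel, and an auxiliary surface and harmonic barrier adapted from \cite{KRS}.

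Our proof compares two values of $U$ on the same radius. For the weight $y^{-p}$ it runs as follows. Moving $K$ times farther from the boundary costs a factor of order $K^n$ in Harnack's inequality, while the weight drops by the factor $K^{p}$. If $p>n$ and $K$ is large, the gain exceeds the cost, and the maximum of $-U/w$ is at most a constant plus half of itself. Condition \eqref{e:reg} turns out to say that $w^{-1/p}$ is convex for some $p>n$, and this lets the same argument work for every admissible weight.

The other estimates of \cite{LMM} can also be obtained from Harnack's inequality along a radius, this time in differential form. They are contained in the next statement.

\begin{theorem}\label{t:gen}
Let $w$ be any positive, continuous, decreasing function on $(0,1]$, and let $U$ be a harmonic function in $B$ satisfying \eqref{e:up}. For $0\le\theta<1$ put
\[
I_\theta=\int_\theta^1\left(\frac{w(t)}{t-\theta}\right)^{\frac1{n+1}}dt.
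\]
Then
\[
|U(z)|\le 2^{n+1}e^{n+2}\,\frac{I_\theta^{\,n+1}}{(1-\theta-|z|)^{n}},\qquad |z|<1-\theta.
\]
\end{theorem}

The case $\theta=0$ is the theorem of Rippon \cite{R}, as stated in \cite[Theorem 2$'$]{LMM}, and the general case follows from it by a dilation. So here too our contribution is the proof.

\begin{corollary}
Let $U$ be a harmonic function in $B$ satisfying \eqref{e:up}.
\begin{enumerate}
\item[(a)] If $w(y)=y^{-n}$, then $|U(z)|\le C(n)(1-|z|)^{-n}\bigl(\log\frac1{1-|z|}\bigr)^{n+1}$ for $|z|>\frac12$.
\item[(b)] For $\delta\le\frac12$, Theorem \ref{t:main} holds with $C=C(n)\delta^{-n-1}$.
\end{enumerate}
\end{corollary}

Part (a) is \cite[Theorem 2]{LMM}, and (b) is the dependence on $\delta$ that the proof in \cite{LMM} yields.

Section \ref{s:main} contains the whole proof of Theorem \ref{t:main}. Theorem \ref{t:gen} and the Corollary are proved in Section \ref{s:gen}, which is not needed for Theorem \ref{t:main}. Section \ref{s:rem} relates the two arguments to earlier work.

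\section{Two-sided inequality for regular weights}\label{s:main}

\subsection{Notation}
For a unit vector $x$ and $0<y\le1$ we write $U(x,y)=U((1-y)x)$. Thus \eqref{e:up} reads $U(x,1)=0$ and $U(x,y)\le w(y)$. Decreasing $\delta$ weakens \eqref{e:reg}, so we may assume $\delta\le\frac12$. Put
\[
p=\frac{n}{1-\delta}\in(n,2n],\qquad v=w^{-1/p}.
\]
The function $v$ is a continuous increasing bijection of $(0,1]$ onto itself.

The only result we quote is the classical Harnack inequality \cite[Chapter 3]{ABR}: if $h\ge0$ is harmonic in the ball of $\mathbb{R}^{n+1}$ with center $c$ and radius $R$, and $|z-c|=r<R$, then
\begin{equation}\label{e:H}
h(z)\le\frac{R^{n-1}(R+r)}{(R-r)^n}\,h(c)\le2\left(\frac{R}{R-r}\right)^nh(c).
\end{equation}

\subsection{Two lemmas}

\begin{lemma}\label{l:conv}
The function $v$ is convex.
\end{lemma}
\begin{proof}
Differentiating $v'=-\frac1p\,v\,\frac{w'}{w}$ and using \eqref{e:reg}, we get
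\[
v''=\frac vp\left(\frac{w'}{w}\right)^2\left(\frac1p+\left(\frac{w}{w'}\right)'\right)\ge0.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:har}
If $|x|=1$ and $0<s<y<t\le1$, then
\[
w(s)-U(x,y)\le2\left(\frac{t-s}{y-s}\right)^n\bigl(w(s)-U(x,t)\bigr).
\]
\end{lemma}
\begin{proof}
The ball with center $(1-t)x$ and radius $R=t-s$ lies in $\{|z|<1-s\}$, where $h=w(s)-U\ge0$. Apply \eqref{e:H} at $z=(1-y)x$, for which $R-r=y-s$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{ss:proof}
Define $K>1$ by $K^{p-n}=2^{n+2}$. Fix a unit vector $x$ and $y_0\in(0,1)$, and let
\[
M=\max_{y_0\le y\le1}\frac{-U(x,y)}{w(y)}.
\]
It is enough to bound $M$ in terms of $n$ and $p$. We may assume $M>0$, so that the maximum is attained at a point $y<1$. Choose $0<s<y<t\le1$ by
\[
v(s)=\tfrac12v(y),\qquad v(t)=\min\{Kv(y),1\}.
\]
Then $w(s)=2^pw(y)$. Also
\[
-U(x,t)\le MK^{-p}w(y),
\]
because either $t=1$ and $U(x,t)=0$, or $w(t)=K^{-p}w(y)$ and the definition of $M$ applies. Finally, the convexity of $v$ gives
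\[
\frac{t-s}{y-s}\le\frac{v(t)-v(s)}{v(y)-v(s)}\le2K.
\]
Insert these three facts into Lemma \ref{l:har} and divide by $w(y)$. The left-hand side is then at least $M$, so
\[
M\le2(2K)^n\bigl(2^p+MK^{-p}\bigr)=2^{n+p+1}K^n+\tfrac12M.
\]
Hence $M\le2^{n+p+2}K^n$. As $x$ and $y_0$ are arbitrary, the theorem holds with $C=2^{n+p+2}K^n$.\qed

\subsection{Some comments}
Smoothness of $w$ was used only in Lemma \ref{l:conv}. The theorem therefore holds for every continuous strictly decreasing weight with $w(0+)=\infty$ and $w(1)=1$ such that $w^{-1/p}$ is convex for some $p>n$. The hypothesis $w/w'\to0$ of \cite{LMM} is automatic: convexity and $v(0+)=0$ give $v(y)\le yv'(y)$, that is, $|w(y)/w'(y)|\le y/p$.

The proof also covers the $C^1$ weights with $p\le-yw'(y)/w(y)\le N$, $p>n$, considered in \cite[Section 2.6]{LMM}. For them take $s=y/2$ and $t=\min\{Ky,1\}$. The only change is that $w(s)\le2^Nw(y)$, and the constant becomes $2^{n+N+2}K^n$.

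\section{An estimate for arbitrary weights}\label{s:gen}

\subsection{Theorem \ref{t:gen} implies the Corollary}
Let $y=1-|z|$.

(a) Take $\theta=y/2$. Substituting $t=\theta+u$ and splitting the integral at $u=\theta$, we find
\[
I_\theta\le\theta^{-\frac n{n+1}}\int_0^\theta u^{-\frac1{n+1}}\,du+\int_\theta^1\frac{du}{u}\le2+\log\frac2y .
\]
Since $1-\theta-|z|=y/2$, the claim follows.

(b) Define $\theta$ by $v(\theta)=\frac12v(y)$ and put $a=y-\theta$. By convexity, $v(\theta+au)\ge u\,v(\theta)$ when $u\ge1$ and $\theta+au\le1$. Hence $w(\theta+au)\le w(\theta)\min\{1,u^{-p}\}$ whenever $0<u\le(1-\theta)/a$, and
\[
\frac{I_\theta}{(a^nw(\theta))^{\frac1{n+1}}}\le\int_0^1u^{-\frac1{n+1}}\,du+\int_1^\infty u^{-\frac{p+1}{n+1}}\,du=\frac{n+1}{n}+\frac{n+1}{p-n}=\frac{n+1}{n\delta}.
\]
It remains to note that $1-\theta-|z|=a$ and $w(\theta)=2^pw(y)\le4^nw(y)$.\qed

\subsection{The differential Harnack inequality}
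The following lemma is known, see for instance \cite{PW}. We include its proof.

\begin{lemma}\label{l:diff}
Let $h\ge0$ be harmonic in a neighborhood of $\{|z|\le R\}\subset\mathbb{R}^{n+1}$. Then for $|x|=1$ and $0\le r<R$
\[
\frac{d}{dr}h(rx)\le\left(\frac n{R-r}+\frac1{R+r}\right)h(rx).
\]
\end{lemma}
\begin{proof}
By the Poisson formula it suffices to check the inequality for the kernel $P=(R^2-r^2)|rx-\xi|^{-n-1}$, $|\xi|=R$. Since $\bigl|\frac{d}{dr}|rx-\xi|\bigr|\le1$ and $|rx-\xi|\ge R-r$,
\[
\frac{d}{dr}\log P\le\frac1{R+r}-\frac1{R-r}+\frac{n+1}{R-r}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:gen}}
The function $U((1-\theta)z)$ satisfies \eqref{e:up} with the weight $w(\theta+(1-\theta)y)$, and the integral $I_0$ of this weight equals $(1-\theta)^{-\frac n{n+1}}I_\theta$. It is therefore enough to treat $\theta=0$. We may assume $I_0<\infty$ and, after multiplying $U$ and $w$ by a constant, $I_0=\frac12$. We must show that $y^n|U(x,y)|\le e^{n+2}$.

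The function $\gamma(t)=(t/w(t))^{\frac1{n+1}}$ is continuous and strictly increasing, with $\gamma(0+)=0$ and
\[
\frac{t}{\gamma(t)}\le\int_0^1\frac{d\tau}{\gamma(\tau)}=I_0=\frac12 .
\]
So its inverse $s=s(y)$ is defined and continuous for $0<y\le1$, and
\begin{equation}\label{e:s}
s\le\frac y2,\qquad y^nw(s)=\frac sy,\qquad
\int_0^1\frac{s(y)}{y^2}\,dy=\int_0^{s(1)}\!\!\int_{\gamma(t)}^1\frac{dy}{y^2}\,dt\le\frac12 .
\end{equation}
In particular $y^nU(x,y)\le y^nw(s)\le\frac12$, which is the upper bound.

For the lower bound fix $x$ and put
\[
G(y)=1-y^nU(x,y),\qquad H(y)=y^n\bigl(w(s)-U(x,y)\bigr).
\]
By \eqref{e:s} we have $0\le H\le G-\frac12$. For each fixed $y$ apply Lemma \ref{l:diff} to $h=w(s)-U$, with $R=1-s$ and $r=1-y$. Here
\[
\frac1{R-r}=\frac1{y-s}\le\frac1y+\frac{2s}{y^2},\qquad R+r\ge\frac12,
\]
so that $y^n\partial_yU\le\bigl(\frac ny+\frac{2ns}{y^2}+2\bigr)H$. Moreover $ny^{n-1}U=\frac{ns}{y^2}-\frac nyH$. Adding these two relations, we obtain
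\[
-G'\le\frac{ns}{y^2}+\left(\frac{2ns}{y^2}+2\right)H\le\left(\frac{2ns}{y^2}+2\right)G.
\]
Divide by $G>0$ and integrate from $y$ to $1$. Since $G(1)=1$, the last estimate in \eqref{e:s} gives $\log G(y)\le n+2$. Thus $-y^nU(x,y)\le e^{n+2}$.\qed

\section{Concluding remarks}\label{s:rem}

\subsection{Earlier uses of the ingredients}
Applying Harnack's inequality to the difference between an upper bound and the function is the classical Borel--Carath\'eodory device; see \cite{KT} for general lower bounds of this kind. Absorbing a fraction of a weighted maximum is a standard step in interior estimates for elliptic equations.

Harnack's inequality also appears in \cite[Theorem 3]{LMM}. There the ball is small and centered at the point under study, and it serves to pass from cap averages to point values. In Lemma \ref{l:har} the center lies deep inside $B$ and the point is close to the boundary of the ball. The exponent $n$ in \eqref{e:H} then produces the threshold $p>n$ directly, and no estimate of averages is required.

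In Section \ref{s:gen}, the dilation and the shifted integral are taken from \cite[Lemma 3 and Section 3.2]{LMM}. The function $\gamma$ is the one that describes the auxiliary surface in \cite[Section 3.5]{LMM}, a construction that goes back to \cite{R,KRS}. We use it only to choose the radius of a ball.

\subsection{Constants}
The constant in Section \ref{ss:proof} grows exponentially in $1/\delta$, and part (b) of the Corollary reduces this to a power. Neither argument recovers the constant $1+o(1)$ that Borichev \cite{Bor} obtained in the disk for rapidly growing regular weights. The power of the logarithm in part (a) cannot be lowered, by the example in \cite[Section 4.3]{LMM}.

\end{document}
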